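\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\epf}{\hfill\rule{4pt}{8pt}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MOD}{\mathrm{MOD}_3^{n,r}}

\title{\textbf{The circuit complexity of counting modulo 3, up to one gate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The function $\MOD$ tells whether the number of ones among $n$ bits is congruent to $r$ modulo~3. We study the number of binary gates needed to compute it. To our knowledge, the best lower bound so far is the $2.5n-O(1)$ of (L.~J.~Stockmeyer, \textit{On the combinational complexity of certain symmetric Boolean functions}, Math. Systems Theory 10, 1977), and no larger bound is known for any symmetric function. Knuth has conjectured that the exact value is $3n-6$ when 3 divides $n+r$, and $3n-5$ otherwise. Circuits of these sizes are given in (A.~S.~Kulikov, D.~Pechenev and N.~Slezkin, \textit{SAT-based circuit local improvement}, Proc. MFCS'22).

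We prove a lower bound of $3n-6$ for all $n$ and $r$. The complexity of $\MOD$ is therefore $3n-O(1)$. Knuth's conjecture holds exactly when 3 divides $n+r$, and a gap of one gate remains in the other two cases. The bound follows from a general inequality for circuits that recognize the zeros of a sum of characters over~$\F_3$. We also deduce that computing the sum of $n$ bits requires $3n-O(\log n)$ gates.
\end{abstract}

\section{Introduction}

We consider Boolean circuits whose gates compute arbitrary functions of two arguments. The complexity $C(f)$ of a function $f$ is the smallest number of gates in a circuit computing it. There are few natural functions for which even the leading term of $C(f)$ is known.

For general explicit functions, lower bounds have progressed from the $2n$ of~\cite{schnorr}, the $2.5n$ of~\cite{paul} and the $3n$ of~\cite{blum} to $(3+1/86)n$~\cite{fghk}, $3.1n$~\cite{ly}, $4n$~\cite{ms} and $4.56n$~\cite{msw}, up to lower-order terms. A superlinear bound for element distinctness has recently been reported as well (see~\cite{braulov}). The bounds beyond $2.5n$ do not concern symmetric functions. Every symmetric function has circuits of size $4.5n+o(n)$~\cite{dkky} and is constant on an affine subspace of dimension $\lfloor n/2\rfloor$. For this class, the best bound that we know of is still the $2.5n-O(1)$ proved by Stockmeyer~\cite{stock} in 1977.

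Stockmeyer's bound applies to counting modulo any fixed integer greater than~2, and he showed that it is tight for modulus~4. The smallest modulus, 3, was left open. For $r\in\{0,1,2\}$, let $\MOD(x_1,\ldots,x_n)=1$ if and only if $x_1+\cdots+x_n\equiv r \pmod 3$. Circuits with $3n+O(1)$ gates were found by~\cite{kky} with the help of a SAT solver. From the optimal circuits for small $n$, Knuth~\cite{knuth} conjectured that, for $n\geq 3$,
\begin{equation}\label{conj}
C(\MOD)=\left\{\begin{array}{ll}
3n-6 & \text{if } n+r\equiv 0 \pmod 3,\\
3n-5 & \text{otherwise.}
\end{array}\right.
\end{equation}
The upper bound in~(\ref{conj}) was established by~\cite{kps}.

In this paper we show that $C(\MOD)\geq 3n-6$ for all $n$ and $r$ (Section~\ref{secmod}). This gives the first line of~(\ref{conj}) exactly and the second line up to one gate. We do not close this last gap. We also raise the lower bound for adding up $n$ bits from $2.5n-O(1)$ to $3n-O(\log n)$ (Section~\ref{secsum}).

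Let us describe the method informally. We use gate elimination with affine restrictions, as in~\cite{dk}, and we allow the linear part of the circuit to be a system of equations, as in the cyclic circuits of~\cite{fghk}. The difficulty is that an affine restriction of $\MOD$ is in general no longer a counting function. It is, however, still the zero set of a sum of characters with coefficients in~$\F_3$, a representation familiar from the study of modular circuits of depth two~\cite{bst}. We therefore prove a bound for all such sums (Section~\ref{secmain}). The bound has two parameters: it increases with the rank of the characters and decreases with their number. A restriction can lower the rank by more than one only if characters cancel, and the characters that disappear then pay for most of the loss. In one case we also use Stockmeyer's substitution of a gate for two variables whose contributions cancel~\cite{stock}. The proof does not depend on any of the results cited.

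\section{Zero sets of character sums}\label{secmain}

We allow the output of a circuit to be a constant, or an input or a gate with or without a negation. This does not change the complexity of a function that depends on at least two variables.

A gate is \emph{degenerate} if one of its arguments is constant, if both come from the same node, or if its operation ignores one of them. Such a gate can be removed by adjusting its successors. Every other gate is of \emph{xor-type}, $p\oplus q\oplus\gamma$, or of \emph{and-type}, $(p\oplus\alpha)(q\oplus\beta)\oplus\gamma$.

\subsection{Instances and their weight}

Let $V$ be a finite vector space over $\F_2$ and let $V^*$ be the space of linear forms on~$V$. A vector $e\in V$ \emph{flips} a form $t$ if $t(e)=1$. We write $\chi_t(v)=(-1)^{t(v)}\in\F_3$. Since 2 is invertible in $\F_3$, every function $F:V\to\F_3$ has a unique expansion
$$F=\sum_{t\in V^*}c_t\chi_t,\qquad c_t\in\{0,1,-1\}.$$
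The forms $t$ with $c_t\neq 0$ make up the \emph{support} of $F$. The nonzero forms in the support are called \emph{marks}, and their set is denoted by~$T$.

A \emph{triangle} is a set of three nonzero forms with sum zero. A set $\Sigma$ of nonzero forms is \emph{triangulated} if each of its subsets with sum zero is a symmetric difference of triangles contained in~$\Sigma$. Such a set has the following property.
\begin{quote}
$(\ast)$ If $X\subseteq\Sigma$ meets every triangle of $\Sigma$ in an even number of elements, then some vector flips the elements of $X$ and no other element of~$\Sigma$.
\end{quote}
Indeed, the indicator function of $X$ then respects all linear relations among the elements of $\Sigma$, so it extends to a linear map from $V^*$ to~$\F_2$.

An \emph{instance} consists of:
\begin{itemize}
\item a function $F:V\to\F_3$;
\item a triangulated set $\Sigma\supseteq T$ that spans $V^*$, whose elements are called \emph{signals};
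\item a circuit whose inputs are the signals and which computes the function $f$ on $V$ defined by $f(v)=1$ if and only if $F(v)=0$.
\end{itemize}
The circuit \emph{reads} a signal if this signal feeds a gate or is the output. The \emph{rank} $D$ of the instance is the dimension of the span of~$T$. If the circuit has $g$ gates, the \emph{weight} of the instance is
$$\mu=|\Sigma|+|T|+g.$$

\begin{prop}\label{main}
Every instance satisfies $\mu\geq 5D-6$.
\end{prop}

The proof takes up the rest of this section.

\subsection{Restrictions}\label{secrestr}

Let $w\neq 0$ be a signal or the sum of two signals, and let $H$ be the affine hyperplane $w=\varepsilon$, where $\varepsilon\in\F_2$. We choose an origin in $H$ and identify $H$ with $\ker w$. Each signal becomes a linear form on $\ker w$ plus a constant, and the constant is absorbed into the circuit. The nonzero forms obtained are the new signals. We call this a \emph{restriction along}~$w$.

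The new set of signals is triangulated. To see this, lift a subset with sum zero to $\Sigma$, where its sum is $0$ or~$w$. In the second case, take the symmetric difference with $\{w\}$, or with two signals whose sum is~$w$. The result is a symmetric difference of triangles. Each of them is mapped either to a triangle, or to the zero form and two equal forms, which contribute nothing.

A restriction thus gives a new instance, with the following changes.
\begin{itemize}
\item If $w$ is a signal, it disappears and the gates it feeds can be removed. If it is also a mark, this mark disappears.
\item Every pair of signals with sum $w$ becomes a single signal. When $w$ is a signal, these pairs correspond to the triangles through $w$. A triangle not containing $w$ remains a triangle.
\item A pair of marks $\{t,t+w\}$ gives a single character, with coefficient $\pm(c_t+(-1)^{\varepsilon}c_{t+w})$. On one of the two hyperplanes the pair \emph{cancels} and two marks are lost. On the other it \emph{merges} and one mark is lost. The sign $c_tc_{t+w}$ decides which is which.
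\end{itemize}
All other marks survive. If $T$ spans $V^*$, the new rank is $D-1-j$, where $j$ is at least 0 and at most the number of cancelled pairs. We call $j$ the \emph{loss} of the restriction.

A nonzero vector that flips no mark is called \emph{free}. Adding it to $v$ does not change $F(v)$. A free vector flips some signal $w$, and this signal is outside the span of the marks. Restricting along $w$ therefore changes neither the number of marks nor the rank, and removes at least one signal. In particular, after a restriction with loss $j$, we can remove $j$ further signals without lowering the rank again.

\subsection{Reduction rules}

Suppose from now on that Proposition~\ref{main} is false. We fix a counterexample with the smallest weight and, among these, with the fewest gates. Since $\mu\geq 2D$, we have $D\geq 3$. Notice also that if $D=3$, then $\mu\leq 8$.

By minimality, we cannot lower the weight while keeping the rank. Nor can we, for any $i\geq 1$, lower the weight by at least $5i$ while lowering the rank by~$i$. A decrease of the weight will be called a \emph{gain}.

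\begin{lem}\label{normal}
The counterexample has the following properties.
\begin{enumerate}
\item The marks span $V^*$.
\item A signal that is not a mark lies in a triangle. If the circuit does not read it, then it lies in at least two triangles.
\item No gate is degenerate, every gate has a path to the output, and every gate fed by two signals is of and-type.
\end{enumerate}
\end{lem}

\pf If the marks did not span $V^*$, there would be a free vector and we could remove a signal.

By $(\ast)$, a signal lying in no triangle is the only signal flipped by some vector. This vector is not free, so the signal is a mark. If a signal $w$ lies in exactly one triangle, then $\Sigma\setminus\{w\}$ still spans $V^*$. It is also triangulated, because a symmetric difference of distinct triangles that avoids $w$ cannot use the triangle through~$w$. Hence $w$ can be deleted unless it is a mark or is read.

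Degenerate gates and gates without a path to the output can be removed. A gate of xor-type fed by signals $x$ and $y$ can be replaced by the form $x+y$, which we add to $\Sigma$ if it is not already there. The triangle $\{x,y,x+y\}$ keeps $\Sigma$ triangulated. The weight does not increase and the number of gates decreases.~\epf

\subsection{Periods}

A \emph{period} is a vector $e\neq 0$ such that $f(v+e)=f(v)$ for all~$v$. Given any $e$, write $F=F_0+F_1$, where $F_1$ collects the terms whose forms are flipped by~$e$. Then $F(v+e)=F_0(v)-F_1(v)$. Since $f=1-F^2$ in $\F_3$, we have
\begin{equation}\label{product}
f(v+e)=f(v)\quad\Longleftrightarrow\quad F_0(v)F_1(v)=0.
\end{equation}

\begin{lem}\label{period}
A period flips every mark. In particular, there is at most one period.
\end{lem}

\pf Let $e$ be a period. It flips some mark, by Lemma~\ref{normal}. Suppose that it fails to flip another mark, and let $w$ be the sum of these two marks.

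Consider the pairs $\{t,t+w\}$ contained in the support of $F$, including $\{0,w\}$ if it is one of them. Exactly one member of each pair is flipped by $e$. Hence the coefficient of $\chi_w$ in $F_0F_1$ is the sum of the signs $c_tc_{t+w}$ over all pairs, and by~(\ref{product}) this sum is zero in~$\F_3$. The sign therefore divides the pairs into a first class of size $p$ and a second class of size $q$, where
$$p\leq q,\qquad q\geq 1,\qquad p\equiv q\pmod 3.$$
If $p=q$, we name the classes so that $\{0,w\}$ is not in the first one.

We restrict along $w$ to the hyperplane on which the first class cancels, and let $j\leq p$ be the loss. Counting signals and marks, a cancelled pair of marks gives a gain of~3 and a merged pair a gain of~2. The pair $\{0,w\}$ gives~2 in either class. We then remove $j$ further signals. If $q\geq p+3$, the gain is at least $3p-1+2q+j\geq 5(j+1)$. If $q=p$ and $j<p$, it is at least $5p\geq 5(j+1)$. Both are impossible, so $j=p=q$.

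Since $j=p$, the $p$ forms on $\ker w$ given by the cancelled pairs are independent modulo the surviving marks. Some vector $e'$ therefore flips one cancelled pair $\{s,t\}$ and no other mark. Write $F_0=c_s\chi_s+R_0$ and $F_1=c_t\chi_t+R_1$. The terms of $F_0F_1=0$ whose forms are flipped by $e'$ give $c_s\chi_sR_1+c_t\chi_tR_0=0$, that is,
$$R_1=-c_sc_t\,\chi_wR_0.$$
The rest of the support thus consists entirely of pairs of sign $-c_sc_t$. It follows that $p=q=1$ and that the support consists of four forms with sum zero. As $D\geq 3$, they are all nonzero, they contain no triangle, and $D=3$. Because $\Sigma$ is triangulated, it has a fifth element. Then $\mu\geq 9$, a contradiction.

The second statement follows since the marks span~$V^*$.~\epf

We will often remove a successor of a gate that has become constant. The next lemma deals with the circuits that are too small for this.

\begin{lem}\label{small}
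We have $g\geq 2$. If the marks are linearly dependent and at least two signals are not marks, then $g\geq 4$.
\end{lem}

\pf The circuit reads at most $g+1$ signals.

Suppose first that the signals it reads span $V^*$. Then $g\geq D-1\geq 2$. Under the additional hypotheses,
$$\mu\geq 2(D+1)+2+(D-1)=3D+3.$$
Since $\mu<5D-6$, this forces $D\geq 5$ and $g\geq 4$.

Otherwise, some nonzero vector flips none of the signals read. Every such vector is a period. By Lemma~\ref{period}, the circuit reads at least $D-1$ signals and none of them is a mark. Hence $g\geq D-2$ and $\mu\geq 2|T|+2D-3$. As $|T|\geq D$, this forces $D\geq 4$ and $g\geq 2$. If $|T|\geq D+1$, it forces $D\geq 6$ and $g\geq 4$.~\epf

\subsection{Restricting an input of the first gate}

Let $A$ be the first gate in a topological order. It is of and-type and is fed by two distinct signals $x$ and~$y$. By Lemma~\ref{small}, it is not the output. Let $H_x$ be the hyperplane on which the value of $x$ makes $A$ constant, and define $H_y$ in the same way. Notice that $A$ takes the same value on $H_x$ and on~$H_y$.

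\begin{lem}\label{types}
The signal $x$ feeds no gate other than $A$, and it is of one of the following types.
\begin{enumerate}
\item It is a mark and lies in no triangle.
\item It is not a mark and lies in exactly two triangles, each formed with a pair of marks. On $H_x$ one pair cancels, the other merges, and the loss is~$1$.
\item It is not a mark and lies in exactly one triangle, whose other two elements are not both marks.
\item It is not a mark and lies in exactly one triangle, formed with a pair of marks. On $H_x$ this pair cancels and the loss is~$1$.
\end{enumerate}
The same holds for $y$.
\end{lem}

\pf Let $k$ be the number of triangles through $x$ and $u$ the number of gates it feeds. Let $\tau=1$ if $x$ is a mark and $\tau=0$ otherwise, and put $d=k+u+\tau$. We have $u\geq 1$ and, by Lemma~\ref{normal}, $k+\tau\geq 1$.

Among the pairs of marks with sum $x$, let $p$ cancel on $H_x$ and let $q$ cancel on the complementary hyperplane $H'_x$. Then $k\geq p+q$. Let $j\leq p$ and $j'\leq q$ be the corresponding losses.

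The gate $A$ has a successor that is not fed by $x$. Otherwise each of its successors would be a function of $x$ and $y$ and could be fed by them directly, so that $A$ could be removed. On $H_x$ we can remove this successor in addition to the $u$ gates fed by~$x$. Including the further signals removed as in Section~\ref{secrestr}, the gains on $H_x$ and $H'_x$ are at least
$$2+d+2p+q+j\qquad\text{and}\qquad 1+d+2q+p+j'.$$
They must be smaller than $5(j+1)$ and $5(j'+1)$, respectively. Therefore
\begin{eqnarray}
d+2p+q&\leq& 2+4j,\label{kill}\\
d+2q+p&\leq& 3+4j'.\label{pass}
\end{eqnarray}
There are three possibilities.
\begin{itemize}
\item $j=0$. By~(\ref{kill}), $d=2$ and $p=q=0$. Thus $u=1$ and $x$ is of type 1 or~3.
\item $j\geq 1$ and $j'=0$. Then $p\geq 1$, and~(\ref{pass}) gives $d=2$, $p=1$ and $q=0$. Thus $u=1$ and $x$ is of type~4.
\item $j\geq 1$ and $j'\geq 1$. Since $d\geq p+q+1$, inequality~(\ref{kill}) gives $2q\leq p+1$ and~(\ref{pass}) gives $2p\leq q+2$. Hence $3p\leq 5$, and $p=q=j=1$. Now~(\ref{kill}) gives $d=3$. Thus $u=1$ and $x$ is of type~2.~\epf
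\end{itemize}

\subsection{The four remaining configurations}

\begin{lem}\label{none}
None of the types in Lemma~\ref{types} can occur.
\end{lem}

We exclude the types in order. Each argument applies to both inputs of $A$, so a type that has been excluded is no longer possible for either of them. Throughout, $B$ denotes a successor of~$A$.

\subsubsection{A mark that lies in no triangle}\label{sectype1}

Suppose that $y$ is of type~1. By $(\ast)$, some vector $e$ flips $y$ and no other signal. Translation by $e$ preserves $H_x$. On $H_x$ the circuit does not depend on $y$, since $y$ feeds only~$A$. By~(\ref{product}), the function $F-c_y\chi_y$ vanishes on~$H_x$.

Every mark other than $x$ and $y$ must then belong to a pair that cancels on~$H_x$. By Lemma~\ref{types} there is at most one such pair, and if there is one, $x$ is not a mark. Since $D\geq 3$, we get $D=|T|=3$ and $|\Sigma|\geq 4$. With $g\geq 2$ this gives $\mu\geq 9$, a contradiction.

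From now on, neither $x$ nor $y$ is a mark. This has two consequences. First, $\mu\geq 2D+4$, and so $D\geq 4$. Second, by Lemma~\ref{small}, $g\geq 4$ whenever the marks are linearly dependent.

\subsubsection{A signal that lies in two triangles}

Suppose that $x$ is of type~2, and let $\{a,b\}$ be the pair that cancels on $H_x$. Two different pairs of marks have sum $x$, so the marks are dependent and $g\geq 4$. Since the loss is~1, some vector $e$ flips $a$, $b$ and no other mark. It does not flip $x$, and it is free in the instance restricted to~$H_x$.

The restriction to $H_x$ removes three signals, three marks and the gates $A$ and~$B$. This is a gain of~8 while the rank drops by~2, so it is enough to gain 2 more.

\medskip
\noindent\textbf{Case 1.} The vector $e$ flips a signal $w\notin\{a,b\}$.

Then $w$ is not a mark, so it lies in a triangle. The triangles through $x$ contain only $x$ and marks. Hence this triangle avoids $x$ and is still a triangle on~$H_x$. Restricting next along $w$ removes two signals and keeps the rank.

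\medskip
\noindent\textbf{Case 2.} The vector $e$ flips no signal other than $a$ and $b$.

By Lemma~\ref{period}, $e$ is not a period. So one of the two signals, say $a$, feeds a gate $B'$, and $B'\neq A$. Restricting next along $a$ removes one signal and keeps the rank. If $B'\neq B$, it also removes $B'$. If $B'=B$, then $B$ is fed by $A$ and $a$ and becomes constant. It is not the output, because $g>2$, so one of its successors is removed.

\medskip
In both cases the total gain is at least 10, which is impossible.

\subsubsection{A single triangle without a pair of marks}\label{sectype3}

Each of $x$ and $y$ now lies in exactly one triangle. This triangle is not $\{x,y,x+y\}$. Otherwise $A$ could be computed from $x$ and $x+y$, and $y$ could be deleted as in Lemma~\ref{normal}.

Let $C_0$ be the circuit obtained by replacing $A$ with its constant value on $H_x$, and then repeatedly removing degenerate gates and gates without a path to the output. It has at most $g-2$ gates and reads neither $x$ nor~$y$. It computes $f$ on $H_x$ and also on~$H_y$.

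When restricting to $H_x$, we may thus use $C_0$ and the triangulated set $\Sigma\setminus\{y\}$. Three signals disappear: $y$, $x$ and one more from the triangle through~$x$. Together with $A$ and $B$, this is a gain of~5 before any marks are counted. If $x$ is of type~3, no pair cancels and the rank drops by exactly~1. Type~3 is therefore impossible.

\subsubsection{Two cancelling pairs}

It remains to treat the case where $x$ and $y$ are both of type~4. Let their triangles be $\{x,a,b\}$ and $\{y,a',b'\}$. As $x\neq y$, we may assume that $b\notin\{a',b'\}$. As before, some vector $e$ flips $a$, $b$ and no other mark, and it is free on~$H_x$.

We restrict to $H_x$ as in Section~\ref{sectype3}. With the two cancelled marks, the gain is~7 while the rank drops by~2. It is enough to gain 3 more.

\medskip
\noindent\textbf{Case 1.} The function $f$ is constant on $H_x$.

If the marks were independent, $F$ would have $D-2\geq 2$ marks on $H_x$, still independent, and would take all three values there. So the marks are dependent and $g\geq 4$. All gates can be removed, which is at least two more than we counted. The free vector $e$ lets us remove one more signal.

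\medskip
In the next two cases $f$ is not constant on $H_x$. Since $e$ is free, $f$ also remains nonconstant after a further restriction along a signal flipped by~$e$. A gate that becomes constant is then not the output, and has a successor that can be removed.

\medskip
\noindent\textbf{Case 2.} The vector $e$ flips a signal $w\notin\{a,b,y\}$.

Then $w$ is not a mark and $w\neq x$, so the triangles through $w$ contain neither $x$ nor~$y$. They remain triangles on $H_x$. They also remain distinct, because two of them share only $w$ and the only signals identified are $a$ and~$b$. We restrict next along $w$, which keeps the rank.

If the original circuit does not read $w$, then $w$ lies in at least two triangles, and three signals are removed. Otherwise $w$ lies in at least one triangle and feeds a gate $B'\neq A$. Two signals are removed, and so is a third gate besides $A$ and $B$. This gate is $B'$ if $B'\neq B$, and a successor of the constant gate $B$ if $B'=B$.

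\medskip
\noindent\textbf{Case 3.} The vector $e$ flips no signal outside $\{a,b,y\}$.

We first show that $C_0$ reads $b$. Every triangle contains an even number of signals flipped by $e$, so a triangle through $b$ contains $a$ or~$y$. The only triangle through $y$ avoids $b$. Hence $\{x,a,b\}$ is the only triangle through $b$, and it is also the only one through~$x$. By $(\ast)$, some vector flips $b$, $x$ and no other signal. Translation by this vector preserves $H_y$. If $C_0$ did not read $b$, then~(\ref{product}) would show that $F-c_b\chi_b$ vanishes on $H_y$. This would give $T=\{b,a',b'\}$, contradicting $D\geq 4$.

On $H_x$, the signals $a$ and $b$ become a single signal $\bar a$, which is the only remaining signal flipped by~$e$. Thus $\bar a$ can be changed without changing $f$ or any other signal. It follows that $\bar a$ is not the output of $C_0$. It also follows that $C_0$ still computes $f$ on $H_x$ if we substitute for $\bar a$ any function of the other signals.

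Let $G$ be the first gate of $C_0$ fed by $\bar a$. If $G$ is of and-type, or if both of its arguments come from $\bar a$, a suitable constant for $\bar a$ makes $G$ constant. Otherwise $G$ is of xor-type and its other argument $h$ does not depend on~$\bar a$. We then substitute $h$ for $\bar a$. This creates no cycle and again makes $G$ constant. We remove $G$ and one of its successors, and finally restrict along $\bar a$ to remove one signal.

\medskip
In all three cases the total gain is at least 10, which is impossible. This proves Lemma~\ref{none}.

\subsection{Collecting the results}

By Lemmata~\ref{normal} and~\ref{small}, a minimal counterexample has a first gate, which is of and-type. Lemma~\ref{types} lists the possible types of its inputs, and Lemma~\ref{none} rules out each of them. No counterexample exists, and Proposition~\ref{main} is proved.

\section{Counting modulo 3}\label{secmod}

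For a bit $x$ we have $x=(-1)^x-1$ in $\F_3$. Hence $\MOD$ equals 1 exactly on the zeros of
\begin{equation}\label{sum}
F=(-1)^{x_1}+\cdots+(-1)^{x_n}-(n+r).
\end{equation}
The following upper bound is due to~\cite{kps}. We include a short proof for completeness.

\begin{prop}\label{upper}
For $n\geq 3$, the complexity $C(\MOD)$ is at most the value given in~(\ref{conj}).
\end{prop}

\pf Let $S_i=(-1)^{x_1}+\cdots+(-1)^{x_i}\in\F_3$, and let the bit $z_i$ be 1 if and only if $S_i=0$. Then $z_1=0$ and $z_2=x_1\oplus x_2$. Let $i\geq 2$. If $z_i=1$, then $z_{i+1}=0$. If $z_i=0$, then $S_i=(-1)^{x_i}$ when $z_{i-1}=1$, and $S_i=-(-1)^{x_i}$ when $z_{i-1}=0$. Therefore
$$z_{i+1}=\neg z_i\wedge\neg\bigl(z_{i-1}\oplus(x_i\oplus x_{i+1})\bigr).$$
We use one gate for $z_2$, two for $z_3$ and three for each later $z_i$. This makes $3n-6$ gates for $z_n$, which is $\MOD$ when 3 divides $n+r$.

Otherwise, the constant term of~(\ref{sum}) is $\pm 1$. We take the circuit for $n+1$ variables and fix its second variable so as to produce this term. That variable feeds two gates, so at most $3(n+1)-6-2=3n-5$ gates remain.~\epf

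\begin{theo}\label{thmod}
For all $n\geq 3$ and all $r$,
$$3n-6\;\leq\; C(\MOD)\;\leq\; 3n-5.$$
If $3$ divides $n+r$, then $C(\MOD)=3n-6$.
\end{theo}

\pf Consider a circuit with $g$ gates for $\MOD$. Take $V=\F_2^n$, the function $F$ of~(\ref{sum}), and $\Sigma=T=\{x_1,\ldots,x_n\}$. The set $\Sigma$ is linearly independent, hence triangulated. This instance has rank $n$ and weight $2n+g$, so Proposition~\ref{main} gives $g\geq 3n-6$. The upper bounds are those of Proposition~\ref{upper}.~\epf

\section{The sum of $n$ bits}\label{secsum}

Let $\mathrm{SUM}_n$ be the function whose $\ell=\lceil\log_2(n+1)\rceil$ outputs are the binary digits of $x_1+\cdots+x_n$.

\begin{coro}
For $n\geq 4$, we have $C(\mathrm{SUM}_n)\geq 3n-3\ell-1$.
\end{coro}

\pf The number $\sum_i 2^ib_i$ is congruent to $\sum_i(-1)^ib_i$ modulo~3. Hence $\MOD$ is a function of the same kind applied to the $\ell\geq 3$ digits, with those in odd positions negated. By Proposition~\ref{upper}, it can be computed from them with at most $3\ell-5$ gates. Theorem~\ref{thmod} now gives $C(\mathrm{SUM}_n)+3\ell-5\geq 3n-6$.~\epf

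\section{Conclusion}

We have shown that counting modulo~3 costs three gates per variable. It is thus asymptotically harder than counting modulo~4, which costs two and a half.

Whether $3n-5$ gates are necessary when 3 does not divide $n+r$ remains open. This cannot be obtained simply by adding 1 to the bound of Proposition~\ref{main} whenever $c_0\neq 0$. Indeed, in the tight instance of Theorem~\ref{thmod}, replace one variable by the disjunction of two new ones. The rank grows by~1, the weight grows by~5, and the constant term becomes nonzero. A finer description of the cases of equality seems to be needed.

It would also be interesting to extend the method to larger odd moduli. The expansion in characters is still available there, but the identity~(\ref{product}), on which our treatment of periods rests, is special to~$\F_3$.

\begin{thebibliography}{99}

\bibitem{bst} D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \textit{Information and Computation}, 89:109--132, 1990.

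\bibitem{blum} N.~Blum. A Boolean function requiring $3n$ network size. \textit{Theoretical Computer Science}, 28:337--345, 1984.

\bibitem{braulov} G.~Braulov, N.~Chukhin, A.~S. Kulikov, M.~Levitskii, G.~Levtsov, I.~Mihajlin and A.~V. Smal. Explicit lower bounds on multiplicative complexity. arXiv:2612.22834, 2026.

\bibitem{dkky} E.~Demenkov, A.~Kojevnikov, A.~S. Kulikov and G.~Yaroslavtsev. New upper bounds on the Boolean circuit complexity of symmetric functions. \textit{Information Processing Letters}, 110:264--267, 2010.

\bibitem{dk} E.~Demenkov and A.~S. Kulikov. An elementary proof of a $3n-o(n)$ lower bound on the circuit complexity of affine dispersers. In \textit{Proc. MFCS'11}, LNCS 6907, pages 256--265, 2011.

\bibitem{fghk} M.~G. Find, A.~Golovnev, E.~A. Hirsch and A.~S. Kulikov. Improving $3N$ circuit complexity lower bounds. \textit{Computational Complexity}, 32(2):13, 2023.

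\bibitem{knuth} D.~E. Knuth. \textit{The Art of Computer Programming}, Volume~4, Fascicle~6: Satisfiability. Addison-Wesley, 2015. Section 7.2.2.2, exercise 480.

\bibitem{kky} A.~Kojevnikov, A.~S. Kulikov and G.~Yaroslavtsev. Finding efficient circuits using SAT-solvers. In \textit{Proc. SAT'09}, LNCS 5584, pages 32--44, 2009.

\bibitem{kps} A.~S. Kulikov, D.~Pechenev and N.~Slezkin. SAT-based circuit local improvement. In \textit{Proc. MFCS'22}, 2022.

\bibitem{ly} J.~Li and T.~Yang. $3.1n-o(n)$ circuit lower bounds for explicit functions. In \textit{Proc. STOC'22}, pages 1180--1193, 2022.

\bibitem{msw} S.~McGuire, S.~Schlesinger and R.~Williams. Explicit functions requiring larger than $4.5n$ size circuits. Manuscript, 2026.

\bibitem{ms} O.~S. Mishra and R.~Santhanam. An explicit $4n-O(\log n)$ size lower bound against general Boolean circuits. ECCC report TR26-260, 2026.

\bibitem{paul} W.~J. Paul. A $2.5n$-lower bound on the combinational complexity of Boolean functions. \textit{SIAM Journal on Computing}, 6:427--443, 1977.

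\bibitem{schnorr} C.-P. Schnorr. Zwei lineare untere Schranken f\"ur die Komplexit\"at Boolescher Funktionen. \textit{Computing}, 13:155--171, 1974.

\bibitem{stock} L.~J. Stockmeyer. On the combinational complexity of certain symmetric Boolean functions. \textit{Mathematical Systems Theory}, 10:323--336, 1977.

\end{thebibliography}

\end{document}
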